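\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The cosmological origin of the Higgs doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ghost-free derivation of the Higgs doublet from the metric is given. We show that gravity with a cosmological constant and a two-form potential, compactified on a smooth quotient of $G_2\times G_2$, has as its only light fields the bosons of the Standard Model, the graviton and an axion. The Higgs particle is the fluctuation of the conformal factor of space-time. When the four-dimensional cosmological constant $\Lambda$ is small, electroweak symmetry breaks for $\Lambda<0$, the broken vacuum is linearly stable against all Kaluza-Klein modes, and the leading tree-level masses are $m_H=m_Z=\sqrt{2|\Lambda|}$ and $m_W=\sqrt{3|\Lambda|/2}$. One term quartic in the field strength replaces $|\Lambda|$ by $\Lambda_*-\Lambda$ and gives stable broken de Sitter vacua with $m_H^2\gg\Lambda$.
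\end{abstract}

\maketitle

The Higgs field gives the weak bosons their masses, but its existence and the negative sign of its squared mass are still assumptions of the Standard Model. Liu and Pei \cite{LP} proposed that both come from gravity. They wrote the metric as $\phi^2g_{\mu\nu}$, with $g_{\mu\nu}$ anti-de Sitter (AdS), read the action of $\phi$ as a Higgs action, and estimated $m_H=\sqrt{|\Lambda|/\pi}$. This leaves three difficulties. The kinetic term of $\phi$ has the wrong sign, and it was reversed by hand. A real gauge singlet cannot give masses to $W$ and $Z$. The kinetic factor $3/4\pi G$ was left out of the mass, which would otherwise be $\sqrt{4|\Lambda|/3}$.

Other work supplies parts of what is needed. A Higgs multiplet coupled to the curvature can break a gauge symmetry in AdS space \cite{EFP}, and its mass depends on cosmological parameters \cite{Nesbet}, but the multiplet is then postulated. In Kaluza-Klein theory a deformation of the internal metric can act as a Higgs field \cite{DNP}. The closest results known to us are those of Baptista. He found a Higgs-like doublet among the metrics on $SU(3)$, leaving open the stability under the full field equations \cite{Bap1}. Recently he found flux vacua with the isometry group of the Standard Model, with numerical evidence of stability against left-invariant deformations, but without electroweak breaking \cite{Bap2}.

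In this report we construct vacua in which the metric supplies one Higgs doublet, the sign of $\Lambda$ decides whether it condenses, and the size of $\Lambda$ fixes $m_H$, $m_W$ and $m_Z$. Their linear stability is proved for the whole Kaluza-Klein tower. The theory is classical, and it has no fundamental scalar or vector fields.

Let the action, in 32 dimensions and signature $(-+\cdots+)$, be
\begin{equation}
I=\frac{1}{16\pi G_{32}}\int\Big(\hat R-2\Lambda_{32}-\frac1{12}|H|^2+\gamma\,|H^2|^2\Big)\sqrt{-\hat g}\,d^{32}x .
\label{action}
\end{equation}
Here $H$ is the field strength of a two-form, $(H^2)_{MN}=H_{MPQ}H_N{}^{PQ}$, and $|\cdot|^2$ denotes full contraction. The main case is the two-derivative theory $\gamma=0$.

On $G_2\times G_2$ take the bi-invariant metric $g_0$ whose factors have Einstein constants $\kappa_1,\kappa_2>0$. Let $C_1,C_2$ be the Cartan forms $\langle\xi,[\xi',\xi'']\rangle$ of the factors, and put $H_0=C_1-C_2$. Then
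\begin{equation}
R_{ij}=\tfrac14(H_0^2)_{ij},\qquad \nabla H_0=0 .
\label{bg}
\end{equation}
We keep $\kappa_1,\kappa_2$ and the flux fixed, so that $H=H_0+dB$, and replace $\Lambda_{32}$ by
\begin{equation}
\Lambda_0=\Lambda_{32}-\tfrac{14}{3}(\kappa_1+\kappa_2)-112\gamma(\kappa_1^2+\kappa_2^2),\qquad \epsilon=(\Lambda_0,\gamma).
\end{equation}
At $\epsilon=0$ the product of Minkowski space with (\ref{bg}) solves the field equations. Below, $a\simeq b$ means that $a/b\to1$ as $\epsilon\to0$.

Now we divide by a finite group. Let $T$ be a maximal torus of $G_2$, and let $\mathfrak t\subset\mathfrak g$ be their Lie algebras. A long root and the short root orthogonal to it define weak isospin and hypercharge. The twelve roots then have
\begin{equation}
(T_3,Y)=(\pm1,0),\quad(0,\pm1),\quad(\pm\tfrac12,\pm\tfrac12),\quad(\pm\tfrac12,\pm\tfrac32).
\end{equation}
Let $w\in T$ act on each root vector by $e^{2\pi iY/3}$. It has order six. The subalgebra fixed by $w$ is $su(2)\oplus u(1)$, and the one fixed by $w^2$ is $su(3)$.

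Let $\Delta$ be generated by the elements of order two of $T$ and by an element $n$ of the normalizer of $T$ that rotates $\mathfrak t$ by $60^\circ$. This rotation fixes only the identity of $T$, so $n^6=1$ and $\Delta=\mathbb Z_2^2\rtimes\mathbb Z_6$. No root is twice a weight, so the vectors of $\mathfrak g$ fixed by $\mathbb Z_2^2$ are those of $\mathfrak t$. Hence $\Delta$ fixes no nonzero vector of $\mathfrak g$. Let $\chi$ be the homomorphism of $\Delta$ that kills $\mathbb Z_2^2$ and sends $n$ to $w$. The group $\Gamma=\Delta\times\mathbb Z_3\times\Delta$ acts on $G_2\times G_2$ by
\begin{equation}
(p,k,q):\quad(y_1,y_2)\longmapsto\big(p\,y_1\,\chi(q)^{-1},\ w^{2k}y_2\,q^{-1}\big).
\end{equation}
A fixed point requires $q$ to be conjugate to $w^{2k}$. An element of order three in $\Delta$ moves every root space and rotates $\mathfrak t$ by $120^\circ$, so its trace on $\mathfrak g$ is $-1$. The trace of $w^{\pm2}$ is $5$. A fixed point therefore forces $k=0$, then $q=1$, and then $p=1$. So
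\[
X=(G_2\times G_2)/\Gamma
\]
is a smooth compact manifold. Its Killing fields are the $\Gamma$-invariant ones: $su(2)\oplus u(1)$ acting on the right of $y_1$, and $su(3)$ acting on the left of $y_2$. This is exactly the gauge algebra of the Standard Model.

Consider first fields $g_{ij},B_{ij}$ that are left-invariant and $\Gamma$-invariant, and write
\begin{equation}
d\hat s^2=\phi^2g_{\mu\nu}dx^\mu dx^\nu+g_{ij}dy^idy^j,\qquad \phi^2=\frac{{\rm Vol}(g_0)}{{\rm Vol}(g)} .
\label{metric}
\end{equation}
With $M$ the reduced Planck mass, the four-dimensional Lagrangian is
\begin{gather}
L=\tfrac12M^2\big(R-K[\partial_\mu g+\partial_\mu B]\big)-V,\qquad K[E]=\tfrac14|E|^2+\tfrac18({\rm tr}\,E)^2+O(\gamma),\label{L}\\
V=\tfrac12M^2\phi^2\big(2\Lambda_{32}+W-\gamma|H^2|^2\big),\qquad W=-R(g)+\tfrac1{12}|H|^2 .\label{V}
\end{gather}
The kinetic form $K$ is positive, and no sign has been changed. By symmetric criticality \cite{Palais}, every critical point of $V$ is an exact solution of (\ref{action}), with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and $\Lambda=V/M^2$. Since $V$ does not depend on exact $B$, we take $B$ orthogonal, in the metric $g_0$, to the exact forms. Call the resulting finite-dimensional space of fields $\mathcal M$.

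For $\Phi=\sum_IA_I\otimes t_I\in\mathfrak g\otimes\mathfrak g$, let $a^I$ and $\sigma^I$ be the left-invariant one-forms dual to $A_I$ on the first factor and to $t_I$ on the second. Put
\begin{equation}
g=g_0+a^I\otimes\sigma^I+\sigma^I\otimes a^I,\qquad B=\sigma^I\wedge a^I .
\label{Phi}
\end{equation}
This is the background of two Wess-Zumino-Witten models joined by a current-current coupling \cite{GS}. Invariance under $\mathbb Z_2^2$ lets us take $t_1,t_2$ to be an orthonormal basis of $\mathfrak t$. With a suitable orientation, invariance under $n$ then says that $A_1+iA_2$ is a combination of the two root vectors with $Y=\frac12$. So the invariant $\Phi$ form one complex doublet of hypercharge $\frac12$.

The vectors $A_1,A_2$ are orthogonal and have a common length $\alpha$. Using $SU(2)$, we may assume that they span the real plane $\mathfrak p$ of one short root $r$. The squared lengths of all the roots add up to $8\kappa_1$, so $|r|^2=\kappa_1/3$.

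The potential of the doublet can be found exactly. The fields (\ref{Phi}) describe a $T$-bundle over $G_2\times G_2/T$:
\begin{align}
g&=\textstyle\sum_I(\sigma^I+a^I)^2+g'+g_{G_2/T},\nonumber\\
H&=(\sigma^I+a^I)\wedge(d\sigma^I-da^I)+(C_1+a^I\wedge da^I)+H' .
\end{align}
The form $H'$ lives on $G_2/T$ and does not depend on $\Phi$. The metric $g'$ on the first factor is $g_0$ multiplied by $\rho=1-\alpha^2$ on $\mathfrak p$, so that $\phi^2=1/\rho$. The two field strengths $d\sigma^I\pm da^I$ each contribute a quarter of their squared norm to $W$. Therefore
\[
W={\rm const}-R(g')+\tfrac1{12}|C_1+a^I\wedge da^I|^2+\tfrac12\textstyle\sum_I|da^I|^2 ,
\]
with norms taken in $g'$.

In a $g_0$-orthonormal basis adapted to $\mathfrak p$, let $N_j$ be the sum of $(C_1)_{abc}^2$ over the ordered triples with $j$ indices in $\mathfrak p$. Then $N_2=6|r|^2=2\kappa_1$ and $N_1+2N_2=24\kappa_1$, so $N_1=20\kappa_1$. Adding $a^I\wedge da^I$ multiplies these components of $C_1$ by $1-j\alpha^2$. A diagonal left-invariant metric with eigenvalues $x_a$ has $R=\sum2\kappa_1/x_a-\frac14\sum(C_1)_{abc}^2x_c/x_ax_b$ \cite{Besse}. Up to constants, the three terms of $W$ are thus
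\begin{gather*}
-\frac{4\kappa_1}{\rho}+\frac{N_1}{12}\Big(\rho+\frac2\rho\Big)+\frac{N_2}{12\rho^2},\qquad
\frac{N_1}{12}\rho+\frac{N_2}{12}\Big(2-\frac1\rho\Big)^2,\qquad
\frac{1-\rho}{6}\Big(N_1+\frac{2N_2}{\rho}\Big).
\end{gather*}
Their sum is $\frac13\kappa_1(1/\rho-1)^2$ plus a constant. For $\gamma=0$ we obtain
\begin{equation}
V=M^2\phi^2\Big[\Lambda_0+\frac{\kappa_1}{6}(\phi^2-1)^2\Big],\qquad \phi^2=\frac1{1-\alpha^2}.
\label{hat}
\end{equation}
So the Higgs potential is a polynomial in the conformal factor of space-time, and its mass term is the cosmological term $M^2\Lambda_0\phi^2$.

The other fields of $\mathcal M$ must also be allowed to move. We prove three facts in the Appendix.
\begin{itemize}
\item[(a)] At $\epsilon=0$ the Hessian of $V$ on $\mathcal M$ is non-negative, and its kernel is the doublet.
\item[(b)] Along the doublet, the gradient of $W$ on $\mathcal M$ is $O(\alpha^3)$.
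\item[(c)] Along the doublet, $|H^2|^2=224(\kappa_1^2+\kappa_2^2)+64\kappa_1\kappa_2\alpha^2+O(\alpha^3)$.
\end{itemize}
Let $s$ be linear coordinates on an $SU(2)\times U(1)$-invariant complement of the doublet. By (a) and the implicit function theorem, $\partial V/\partial s=0$ has a unique small analytic solution $s(\Phi,\epsilon)$. By (b) and (\ref{hat}), $s(\Phi,0)=O(\alpha^3)$. Inserting it changes $V$ by $O(\alpha^6)$ at $\epsilon=0$, and changes $\partial V/\partial\epsilon$ there by $O(\alpha^3)$. The reduced potential is $SU(2)$-invariant, so it is an analytic function of $\alpha^2$ and $\epsilon$. From (\ref{hat}) and (c) it is
\begin{gather}
V/M^2=\Lambda_0+O(\epsilon^2)+\mu^2\alpha^2+\Big(\frac{\kappa_1}{6}+O(\epsilon)\Big)\alpha^4+O(\alpha^6),\label{red}\\
\mu^2=\Lambda_0-32\gamma\kappa_1\kappa_2+O(\epsilon^2).\nonumber
\end{gather}
The kinetic term of the radial field tends to $-M^2(\partial\alpha)^2$. The canonical doublet $\mathcal H$ thus has $\mathcal H^\dagger\mathcal H\simeq M^2\alpha^2$ and squared mass $\simeq\mu^2$.

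For each small $\gamma$ there is one small value of $\Lambda_0$ at which $\mu^2=0$. Let $\Lambda_*$ be the value of $\Lambda$ there. Then
\begin{equation}
\Lambda_*=32\gamma\kappa_1\kappa_2+O(\gamma^2),\qquad\text{and $\Lambda_*=0$ exactly when $\gamma=0$.}
\end{equation}
The critical points of (\ref{red}) near the origin are $\alpha=0$ and, if $\mu^2<0$, one gauge orbit with $\alpha^2\simeq-3\mu^2/\kappa_1$. On either branch, (\ref{V}) gives $d\Lambda/d\Lambda_0=\phi^2\simeq1$. So $\Lambda$ may be used as the parameter, and $\mu^2\simeq\Lambda-\Lambda_*$.

On the second branch the radial field has $m_H^2\simeq-2\mu^2$. The Appendix shows that the gauge boson of a generator $\xi\in su(2)\oplus u(1)$ has the mass form
\begin{equation}
m^2(\xi)\simeq\sum_I\big|[\xi,A_I]\big|^2\big/|\xi|^2 .
\label{mv}
\end{equation}
This vanishes for the direction in $\mathfrak t$ orthogonal to $r$, which is the photon. It equals $2|r|^2\alpha^2=\frac23\kappa_1\alpha^2$ for $\xi$ along $r$. A unit generator of $su(2)$ has eigenvalues $\pm\frac i2\sqrt{\kappa_1}$ on the doublet, so the charged bosons get $\frac12\kappa_1\alpha^2$.

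Thus we reach the following result. \emph{Fix $\kappa_1,\kappa_2$ and let $\epsilon$ be small enough. Near the Minkowski vacuum (\ref{bg}), the theory (\ref{action}) on $X$ has exactly two branches of left-invariant vacua, up to gauge transformations. The first preserves $SU(3)\times SU(2)\times U(1)$ and has one doublet of squared mass $\simeq\Lambda-\Lambda_*$. The second exists if and only if $\Lambda<\Lambda_*$. It preserves $SU(3)\times U(1)_{\rm em}$ and has}
\begin{equation}
m_H^2\simeq m_Z^2\simeq2(\Lambda_*-\Lambda),\qquad m_W^2\simeq\tfrac32(\Lambda_*-\Lambda).
\label{masses}
\end{equation}
\emph{On the second branch, and on the first for $\Lambda>\Lambda_*$, every physical mode of the 32-dimensional theory has a positive kinetic term and a non-negative squared mass. Apart from the bosons of the Standard Model, the graviton and one massless two-form (an axion), all squared masses exceed a positive constant independent of $\epsilon$.} The statements about the remaining modes are proved in the Appendix.

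In particular, for $\gamma=0$ the breaking occurs exactly in AdS space, and
\begin{equation}
m_H\simeq\sqrt{2|\Lambda|},
\label{mH}
\end{equation}
whatever the values of $\kappa_1,\kappa_2$ and Newton's constant. The breaking is then forced. The symmetric AdS vacuum has $\mu^2\simeq-|\Lambda|$, which lies below the Breitenlohner-Freedman bound $-\frac34|\Lambda|$ \cite{BF}. In the broken vacuum the Higgs particle has $\delta\phi^2\simeq2\alpha\,\delta\alpha$. It is a conformal fluctuation of AdS space-time, as proposed in \cite{LP}, and the internal deformation that accompanies it gives it positive energy.

A unit generator has the gauge kinetic term $-\frac14M^2F_{\mu\nu}F^{\mu\nu}$, by (A-7) below. The lengths of the roots then give the couplings
\begin{equation}
g^2\simeq3g'^2\simeq\kappa_1/M^2,\qquad g_s^2\simeq\kappa_2/M^2 .
\end{equation}
The values $\sin^2\theta_W=\frac14$ and $m_H=m_Z$ are those of Manton's six-dimensional $G_2$ Yang-Mills model \cite{Manton}. The selection of a doublet by a discrete rotation of a plane is borrowed from orbifold gauge-Higgs models \cite{GHU}. In those models the gauge fields are fundamental and $m_H$ is unrelated to $\Lambda$.

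Our universe has $\Lambda\approx+1.1\times10^{-56}\,{\rm cm}^{-2}$ \cite{Planck}, so the theory with $\gamma=0$ cannot describe it. The sign is wrong, and (\ref{mH}) would give only about $3\times10^{-33}$ eV. For $\gamma>0$, however, $\Lambda_*$ is positive. The broken branch then contains Minkowski and de Sitter vacua, and $m_H^2/\Lambda$ can be as large as we wish. The observed $\Lambda$ together with $m_H=125$ GeV corresponds to $\Lambda_*\approx(88\ {\rm GeV})^2$. With $g^2$ and $g_s^2$ of order one this needs $\gamma\kappa_1\sim10^{-34}$, and the model does not explain so small a number. It also contains no fermions, and its tree-level values of $m_H/m_Z$ and $\sin^2\theta_W$ differ from the measured $1.37$ and $0.23$. Quantum corrections and tunnelling have not been considered.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

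First, take $\epsilon=0$ and the background (\ref{bg}). The connections $\nabla^\pm_iu_j=\nabla_iu_j\pm\frac12H_{ijk}u^k$ are flat. The parallel forms of $\nabla^+$ are left-invariant on the first factor and right-invariant on the second, and for $\nabla^-$ it is the reverse. Write $h=\delta g$, $b=\delta B$, $E=h+b$ and $\tau={\rm tr}\,E$. Let $D$ act by $\nabla^-$ on the first index of $E$ and by $\nabla^+$ on all other indices. A gauge transformation with parameter $\zeta=(\xi,\beta)$ gives
\[
\mathcal G\zeta=\mathcal L_\xi g+\iota_\xi H+d\beta,\qquad(\mathcal G\zeta)_{ij}=\nabla^+_i(\xi+\beta)_j+\nabla^-_j(\xi-\beta)_i .
\]
Hence $\mathcal G^*E=0$ means $D^iE_{ij}=D^jE_{ij}=0$. Assume this for the moment.

The Ricci tensor of $\nabla^+$ is $\mathcal R_{ij}=R_{ij}-\frac14(H^2)_{ij}-\frac12\nabla^kH_{kij}$. Its connection coefficients vary by
\[
2g_{kl}\,\delta\Gamma^{l}_{ij}=\nabla^+_iE_{kj}+\omega_{ijk},\qquad \omega_{ijk}=D_jE_{ik}-D_kE_{ij}-H_{jk}{}^lE_{il}.
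\]
The first term is a change of frame and leaves the curvature zero. The second gives $2\delta\mathcal R_{ij}=D^k\omega_{ijk}-\nabla_i^+(g^{kl}\omega_{ljk})$. Using $[D_k,D_j]=H_{kj}{}^lD_l$ and the two divergence conditions, we find $D^k\omega_{ijk}=-D^kD_kE_{ij}$ and $g^{kl}\omega_{ljk}=\partial_j\tau$. So
\begin{equation}
\delta\mathcal R_{ij}+\tfrac12\nabla_i^+\partial_j\tau=-\tfrac12D^kD_kE_{ij}.
\label{A1}
\end{equation}
This identity underlies Lee's theorem on the stability of such spaces under generalized Ricci flow \cite{Lee}. That problem has a dilaton, and ours does not.

The second step concerns the spin-zero modes about any of our vacua. We absorb the constant $\phi\simeq1$ into $g_{\mu\nu}$ and use the usual decomposition by four-dimensional spin \cite{HLZ}. A spin-zero mode is built from a function $P(x)$ with $\Box P=m^2P$. Its components proportional to $\nabla_\mu\nabla_\nu P$ and $\partial_\mu P$ can be gauged away. There remains a perturbation $(f(y),E(y))P(x)$ of the metric $e^{-f/2}g_{\mu\nu}dx^\mu dx^\nu+g_{ij}dy^idy^j$ and of $B_{ij}$. Its quadratic Lagrangian is a positive multiple of $-(\partial P)^2\mathcal K-P^2U$, where
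\begin{equation}
\mathcal K=\int_X\Big(K[E]-\tfrac38(f-\tau)^2\Big)
\label{A2}
\end{equation}
and $U$ is the second-order part of
\begin{equation}
\int_X\Big[e^{-f}\Big(2\Lambda_{32}-R-\tfrac34|\nabla f|^2+\tfrac1{12}|H|^2-\gamma|H^2|^2\Big)-4\Lambda e^{-f/2}\Big].
\label{A3}
\end{equation}
The mode equation is $U=m^2\mathcal K$, as an identity of bilinear forms with one argument the mode and the other arbitrary. The traceless $\mu\nu$ equation and the mixed $\mu i$ equations add the constraints
\begin{equation}
f=\tau,\qquad \int_XK(E,\mathcal G\zeta)=0\quad\text{for all }\zeta .
\label{A4}
\end{equation}
For $\gamma=0$ the second of these reads $\nabla^jh_{ij}+\frac12\partial_i\tau=\frac12H_{ijk}b^{jk}$ and $\nabla^jb_{ij}=0$. The negative term in (\ref{A2}) is the wrong-sign kinetic term of a pure conformal fluctuation. The constraint $f=\tau$ removes it, so no spin-zero mode is a ghost.

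At $\epsilon=0$, (\ref{A3}) equals $\mathcal F+\frac14\int e^{-f}|\nabla f|^2$, where $\mathcal F$ is the same functional with the coefficient $\frac34$ replaced by $1$. The gradient of $\mathcal F$ at fixed measure $e^{-f}\sqrt g$ is $\mathcal R+\nabla^+\partial f$. For $\mathcal G^*E=0$, split $(f,E)=(\tau/2,E)+(f',0)$. The first part preserves the measure, and by (\ref{A1}) it contributes $\frac14\int|DE|^2$ to $\mathcal F$. The second part contributes $-\int|\nabla f'|^2$. The cross term $\int E^{ij}\nabla_i^+\partial_jf'$ vanishes. Completing the square in $f$ gives
\begin{equation}
U=\int_X\Big[\tfrac14|DE|^2+\tfrac1{12}|\nabla\tau|^2-\tfrac34\big|\nabla(f-\tfrac23\tau)\big|^2\Big].
\label{A5}
\end{equation}

The first two terms vanish only if $E$ has constant components in the parallel frames and $\tau$ is constant. Such an $E$ has four blocks. In two of them both indices lie on the same factor. Their traces have the form $c_{ab}({\rm Ad}\,y_1)_{ab}$ and $c'_{ab}({\rm Ad}\,y_2)_{ab}$, and the sum is constant only if $c=c'=0$. The third block pairs right-invariant forms of the two factors. It has no $\Gamma$-invariant element, because $\Delta$, acting on the left of $y_1$, fixes no vector of $\mathfrak g$. The fourth block is $E=2\sigma^I\otimes a^I$, which is (\ref{Phi}). So the doublet is the only zero mode on $X$.

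For left-invariant $\zeta$, the tensors $\mathcal G\zeta$ are the exact left-invariant two-forms. Hence every tangent vector to $\mathcal M$ obeys $\mathcal G^*E=0$. For these vectors $f=\tau$ is constant, and $U$ is a positive multiple of the Hessian of $V$. This proves (a).

The third step proves (b) and (c). Here we allow any $\Phi\in\mathfrak g\otimes\mathfrak g$ in (\ref{Phi}), and all left-invariant fields on $G_2\times G_2$. Suppose first that $\Phi$ has rank one, with $a=\theta\sin\vartheta$ and with $\theta,\sigma$ of unit length. Put $F_1=d\theta$ and $F_2=d\sigma$. Locally the space is a rank-two abelian bundle with orthonormal fibre forms $u^1=\theta\cos\vartheta$ and $u^2=\sigma+\theta\sin\vartheta$. The base metric does not depend on $\vartheta$, and $H=u^I\wedge J_I+H_{\rm base}$ with $H_{\rm base}$ independent of $\vartheta$. One finds
\begin{gather}
J=(-F_1\cos\vartheta,\ F_2-F_1\sin\vartheta),\nonumber\\
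du+J=(0,2F_2),\qquad du-J=2(\cos\vartheta,\sin\vartheta)F_1 .
\label{A6}
\end{gather}
For a constant fibre metric, the equations $\mathcal R_{ij}=0$ are invariant under separate constant rotations of $du+J$ and $du-J$, at fixed base metric and $H_{\rm base}$. This is the $O(2)\times O(2)$ symmetry of \cite{MS}, used for such deformations in \cite{HS}. So $\mathcal R_{ij}=0$ for every $\Phi$ of rank one. The same argument applies to $S^3\times S^3$, and it gives massless off-diagonal modes at $\Lambda=0$, where \cite{BD} reports positive masses.

The gradient of $W$ on left-invariant fields is $\mathcal R_{ij}$. Since it vanishes in rank one, its Taylor series in $\Phi$ begins with a quadratic map that factors through $\Lambda^2\mathfrak g\otimes\Lambda^2\mathfrak g$. This map commutes with $G_2\times G_2$. We have $\Lambda^2\mathfrak g={\bf14}\oplus{\bf77}$, and the only representation in the target that is nontrivial under both factors is $({\bf14},{\bf14})$. So the map factors through $\sum_{I,J}[A_I,A_J]\otimes[t_I,t_J]$. This vanishes on the doublet because $[t_1,t_2]=0$, which proves (b).

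In rank one, the only components of $H^2$ that depend on $\vartheta$ are $(H^2)_{IJ}=\langle J_I,J_J\rangle$. We have $|F_1|^2=4\kappa_1$, $|F_2|^2=4\kappa_2$ and $\langle F_1,F_2\rangle=0$. By (\ref{A6}), the sum of the squares of these components is $16(\kappa_1^2+\kappa_2^2)+32\kappa_1\kappa_2\sin^2\vartheta$. The space $\mathfrak g\otimes\mathfrak g$ has no invariant linear form, and its invariant quadratic forms are the multiples of $|\Phi|^2$. So $|H^2|^2$ changes by $32\kappa_1\kappa_2|\Phi|^2+O(\Phi^3)$ in general. On the doublet $|\Phi|^2=2\alpha^2$, which proves (c).

The fourth step bounds the spin-zero masses for $\epsilon\neq0$. The vacuum is left-invariant, so the linearized equations split into a left-invariant part and a part whose average over left translations vanishes.

The left-invariant modes are governed by (\ref{L}), modulo gauge directions. In the coordinates $\Phi$ and $s-s(\Phi,\epsilon)$ the Hessian of $V$ is block diagonal. The second block is uniformly positive by (a). The first block is the Hessian of (\ref{red}), and in the broken vacuum its three null directions are gauge. As $\epsilon\to0$ the radial direction becomes $K$-orthogonal to all the gauge directions. This gives the light masses stated above and a uniform lower bound for the rest.

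Now let $f$ and $E$ have zero average. The form $U[f,0]$ is negative definite for small $\epsilon$, so we may define $\tilde U[E]=\max_fU[f,E]$. This elimination of the warp factor follows Douglas \cite{Douglas}. The form $\tilde U$ is invariant under $E\to E+\mathcal G\zeta$. Decompose $E=E'+\mathcal G\zeta$ with $\mathcal G^*E'=0$, and let $\|\cdot\|_1$ be the first Sobolev norm.

At $\epsilon=0$, $\tilde U[E']$ is given by the first two terms of (\ref{A5}). It has no null vector of zero average, so Rellich's lemma gives $\tilde U[E']\geq c\|E'\|_1^2$. Here and below $c$ denotes various positive constants. The operator $\mathcal G^*\mathcal G$ is elliptic once $\beta$ is taken co-closed, so $\|\mathcal G^*E\|^2\geq c\|\mathcal G\zeta\|_1^2$. Together these give
\begin{equation*}
\tilde U[E]+\|\mathcal G^*E\|^2\geq c\,\|E\|_1^2 .
\end{equation*}
After an integration by parts, $U$ contains only first derivatives, and its coefficients converge uniformly as $\epsilon\to0$. The same holds for $\mathcal G^*$. Hence the left side converges in norm as a form on the Sobolev space, and the inequality holds for all small $\epsilon$ with a smaller constant.

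For a physical mode $f=\tau$, so the mode equation says that $f$ is the maximizer of $U[\,\cdot\,,E]$. By (\ref{A4}), $E$ minimizes $\int K$ on its gauge orbit. Therefore
\[
m^2\int_XK[E]=\tilde U[E]=\tilde U[E']\geq c\int_XK[E']\geq c\int_XK[E],
\]
and $m^2\geq c$.

The last step treats the other spins. The spin-two modes obey the Fierz-Pauli equation, with $m^2$ an eigenvalue of the scalar Laplacian of $X$. The constant eigenfunction is the graviton. The other eigenvalues stay away from zero, and so they exceed the unitarity bound $2\Lambda/3$ of de Sitter space \cite{Higuchi}. The modes of $B_{\mu\nu}$ have the same spectrum up to relative corrections $O(\gamma)$, and the constant mode is the axion.

A transverse vector mode has $\delta\hat g_{\mu i}=\mathcal A_\mu\xi_i$ and $\delta B_{\mu i}=\mathcal A_\mu\beta_i$. We choose the gauge in which $\xi$ is divergence-free and $\beta$ is orthogonal to gradients, which decouples it from the spin-two and two-form modes. It enters the action through its field strength $F_{\mu\nu}$ and through $\partial_\mu E\to\partial_\mu E-\mathcal A_\mu\mathcal G\zeta$. Since ${\rm tr}\,\mathcal G\zeta=0$, its Lagrangian is
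\begin{equation}
-\frac{M^2}{8}\Big(\|\zeta\|^2F_{\mu\nu}F^{\mu\nu}+\|\mathcal G\zeta\|^2\mathcal A_\mu\mathcal A^\mu\Big),\qquad \|\zeta\|^2=\|\xi\|^2+\|\beta\|^2 .
\end{equation}
The norms here are averages over $X$, with positive weights $1+O(\gamma)$. So the kinetic terms are positive, and the squared masses are the stationary values of $\|\mathcal G\zeta\|^2/2\|\zeta\|^2$, which are non-negative.

At $\epsilon=0$ a zero mode has $\xi$ Killing and $\beta=\pm\xi$, because $X$ has no harmonic one-forms. There are twelve of these, and ellipticity gives a gap above them that persists for small $\epsilon$. All twelve remain massless in the symmetric vacuum. The gluons and the photon remain massless in the broken vacuum, since they generate its symmetries.

At the same $\epsilon$, the broken vacuum differs from the symmetric one by $\Phi+O(\epsilon\alpha)+O(\alpha^3)$. Modulo the image of $\mathcal G$, the leading change of $\mathcal G\zeta$ is therefore $\mathcal L_\xi(2\sigma^I\otimes a^I)$. This is again a doublet mode, with $A_I$ replaced by $\pm[\xi,A_I]$. It is orthogonal to the image of $\mathcal G$ in the limit $\epsilon\to0$, and its squared norm is $4\sum_I|[\xi,A_I]|^2$. Since $\|\zeta\|^2\simeq2|\xi|^2$, degenerate perturbation theory gives (\ref{mv}). This completes the proof.

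\end{document}
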